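# Optimal feedback stabilization of a dispersively monitored qubit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear feedback of a dispersive measurement record can hold a qubit near a target state, with a purity limited by detector inefficiency and loop delay. We determine how well any causal feedback can perform this task. Without delay, we reduce the optimal fidelity exactly to a first-order problem in one variable, for every target, efficiency, dephasing rate, and decay rate, and we construct controllers that approach it. For a nonideal system, the best Bloch radius of linear feedback is exceeded at every angle between the poles except the equator, where it is optimal. The Bayesian strategy of keeping the state pointed at the target is generically suboptimal as well. For arbitrary delay, we prove that every stabilized state lies in an explicit ellipsoid. This bound is exact to first order in the delay for an ideal system. Without energy decay, it also gives the correct inverse-square-root law at the equator for long delays.

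## I. Introduction

A continuous measurement disturbs a qubit, but also reports on the disturbance. Feeding the record back into a coherent drive can therefore stabilize states that the measurement alone would destroy [1,2]. Patti *et al.* [3] analyzed this possibility for a dispersively monitored transmon whose Rabi drive depends linearly on the readout. They found the largest ensemble-averaged Bloch radius that such feedback can maintain. For efficiency $\eta$, collapse time $\tau_m$, dephasing time $T_2$, and negligible energy decay, it is $(1/\eta+2\tau_m/T_2)^{-1/2}$ at every target angle. Their simulations identified delay as the most damaging imperfection, and indicated that any delay destabilizes the equator.

More elaborate controllers have been studied in related settings. For a fluorescing atom, Wiseman, Mancini, and Wang [4] showed that locking the estimated state to the target direction usually outperforms linear feedback. Similar control has been applied to Rabi oscillations [5] and developed into a general locally optimal scheme [6]. Global optimality has been studied mainly for purification [7–9], where the direction of the state during the protocol carries no cost. Known controller-independent bounds on fidelity depend on a maximum drive strength [10] or concern other monitoring schemes [11]. Delay has been treated perturbatively for particular qubit protocols [12,13], exactly for linear systems [14], and with predictors for stabilizing measurement eigenstates [15].

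In this paper, we keep the system and the ensemble-average task of Ref. [3], but optimize over all causal controllers. The direction of the Bloch vector then plays two competing roles. It sets the present fidelity, and it determines how the measurement changes the purity available later.

Without delay, we resolve this competition exactly. The optimal controller tilts the state away from the target by an amount that depends on its current purity. We prove that it outperforms both linear feedback and direction locking, except at special angles that we identify.

With delay, we derive a nonperturbative ceiling that covers every controller and signal filter. We also give controllers that approach it in the short- and long-delay limits described above. To our knowledge, neither the zero-delay optimum nor this ceiling was previously known. All results are analytic.

Section II defines the model. Section III solves the stabilization problem without delay, and Sec. IV treats delay. Section V concludes, and the Appendix completes the proof of optimality.

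## II. Feedback Model

We use the time-continuous model of Ref. [3], with time in units of $\tau_m$. For energy decay time $T_1$ and feedback delay $T_d$, define

$$
\gamma=\frac{\tau_m}{T_1},\qquad \epsilon=\frac1\eta-1+\frac{2\tau_m}{T_2},\qquad 2\Gamma=1+\epsilon+\gamma=\frac1{P_0},\qquad T=\frac{T_d}{\tau_m}.
$$

We call the system *ideal* if $\epsilon=\gamma=0$. Without control, the conditioned Bloch vector $\mathbf r=(x,y,z)$ and the integrated readout $Y$ obey the Itô equations

$$
d\mathbf r=\mathbf f\,dt+\mathbf b\,dW,\qquad dY=z\,dt+dW,\tag{1}
$$

where $\mathbf f=(-\Gamma x,-\Gamma y,-\gamma(1+z))$ and $\mathbf b=(-xz,-yz,1-z^2)$. The initial state is known and pure.

The target is $\mathbf n=(0,\sin\theta,\cos\theta)$ with $0\le\theta\le\pi$. For $0<\theta<\pi$, the maximum radius $R_{\rm lin}$ of linear feedback, Eq. (16) of Ref. [3], is the positive root of

$$
2(\Gamma\sin^2\theta+\gamma\cos^2\theta)R^2+2\gamma R\cos\theta=\sin^2\theta.\tag{2}
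$$

### A. Causal controllers

A controller is specified by the total rotation $O_t$ that it has applied up to time $t$:

$$
\mathbf r_t=O_t\tilde{\mathbf r}_t,\qquad d\tilde{\mathbf r}=O_t^{-1}[\mathbf f(\mathbf r)\,dt+\mathbf b(\mathbf r)\,dW].\tag{3}
$$

We require only that $O_t$ be right-continuous with left limits, and that it be determined by the information $\mathcal F_{t-T}$. This information consists of the record up to time $t-T$ and an optional random seed. The class includes arbitrary drives, instantaneous pulses, and arbitrary signal filters. At $T=0$ it includes the white-noise feedback of Ref. [3].

The qubit is collected at an unannounced time, with no final corrective pulse. We therefore write $\langle X\rangle$ for the long-time limit of $t^{-1}\int_0^t\mathbb E X_s\,ds$, taken along any sequence of times on which the averages in question converge. The delivered state is $\bar{\mathbf r}=\langle\mathbf r\rangle$. The optimal fidelity is $(1+\Lambda)/2$, where

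$$
\Lambda(\theta,T)=\sup\,\mathbf n\cdot\bar{\mathbf r}\tag{4}
$$

and the supremum runs over all controllers and all such sequences. The guarantees for the controllers constructed below hold along every sequence.

### B. Purity dynamics

Rotations preserve $P=|\mathbf r|^2$. Since $\mathbf r\cdot\mathbf b=z(1-P)$ and $|\mathbf b|^2=1-z^2-z^2(1-P)\le1$, every controller gives

$$
dP=\beta\,dt+2z(1-P)\,dW,\tag{5}
$$

with

$$
\begin{aligned}
\beta(P,z)&=1-z^2-z^2(1-P)-D(\mathbf r),\\
D(\mathbf r)&=-2\mathbf r\cdot\mathbf f=2\Gamma(x^2+y^2)+2\gamma z(1+z).
\end{aligned}\tag{6}
$$

Let $q(P)$ be continuously differentiable on $[0,1]$, and set $a(P,z)=2z^2(1-P)^2$. Itô's formula for the bounded function $\int_0^Pq$ yields

$$
\langle\beta q+aq'\rangle=0.\tag{7}
$$

Over a finite duration $t$, the error in this identity is at most $\max|q|/t$, from any starting state.

## III. Average State Stabilization

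We first suppose that the record is available immediately. *What is the highest fidelity that any controller can maintain, and how is it reached?*

We show that each function $q$ supplies both an upper bound and a controller with a guaranteed fidelity, and that the two can be brought arbitrarily close together. We then compare the optimum with earlier protocols.

### A. Upper and lower bounds

By Eq. (7), $\mathbf n\cdot\bar{\mathbf r}=\langle G_q\rangle$, where $G_q(\mathbf r)=\mathbf n\cdot\mathbf r+\beta q+aq'$. The maximum of $G_q$ on the sphere $|\mathbf r|^2=P$ is $H(P,q,q')$, where

$$
H(P,q,p)=\max_{z^2\le P}\left[z\cos\theta+\sqrt{P-z^2}\,\sin\theta+\beta q+ap\right].\tag{8}
$$

We claim that

$$
\min_PH(P,q,q')\le\Lambda(\theta,0)\le\max_PH(P,q,q').\tag{9}
$$

Bounds of this type are standard in average-reward dynamic programming [16], and related verification arguments have been used for purification [7].

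The upper bound is immediate. For the lower bound, let $\mathbf r_*(P)$ be the maximizing state, with the largest $z$ chosen in case of a tie. We construct a controller that also tolerates a small delay. At each time $t_j=jh$ it computes the forecast $\mathbf m=\mathbb E[\mathbf r_{t_j^-}|\mathcal F_{t_j-T}]$, and applies a pulse that rotates $\mathbf m$ onto $\mathbf r_*(|\mathbf m|^2)$.

The forecast error is the integral of $\mathbf b\,dW$ over the delay interval, propagated by known rotations and by the contracting linear part of $\mathbf f$. Its mean square is therefore at most $T$. Until the next pulse, the state moves a further root-mean-square distance $O(\sqrt h)$. Since $G_q$ is uniformly continuous on the Bloch ball,

$$
\langle G_q\rangle\ge\min_PH(P,q,q')-o(1)\qquad(h,T\to0),
$$

which proves Eq. (9).

Equation (9) also holds for continuous $q$ with finitely many corners. A corner can be rounded using slopes between its two one-sided slopes. Because $H$ is continuous and nondecreasing in $p$, this changes the bounds arbitrarily little.

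### B. Optimal feedback

The Appendix shows that the two sides of Eq. (9) can be made to meet. For every $\eta$, $T_1$, $T_2$, and $\theta$,

$$
\boxed{\;\Lambda(\theta,0)=\inf_q\max_PH(P,q,q')=\sup_q\min_PH(P,q,q')=\lim_{T\to0}\Lambda(\theta,T).\;}\tag{10}
$$

The last equality follows from the construction above and from $\Lambda(\theta,T)\le\Lambda(\theta,0)$. This is our first main result.

The proof is constructive. Given a trial value $\lambda$ and a tolerance $\delta$, one integration of a regularized form of the scalar equation $H(P,q,q')=\lambda$ certifies either $\Lambda\ge\lambda-\delta$ or $\Lambda\le\lambda+3\delta$. Bisection then determines $\Lambda$ to any accuracy, and the maximizer in Eq. (8) gives the direction to use at each purity.

The continuity at $T=0$ holds at the equator too. The abrupt loss of stabilization reported there in Ref. [3] is thus not a limitation of feedback in general.

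Equation (10) also determines the whole region of stabilizable states. At $T=0$, a vector $\mathbf v$ can be approached arbitrarily closely by $\bar{\mathbf r}$ if and only if

$$
\mathbf n'\cdot\mathbf v\le\Lambda(\theta',0)\tag{11}
$$

for every unit vector $\mathbf n'$, where $\theta'$ is its polar angle. Necessity follows from the symmetry about the $z$ axis.

Sufficiency follows from Blackwell's approachability argument [17]. Divide time into equal blocks, and let $\mathbf d_j$ be the sum of the deviations of the first $j$ block-averaged mean states from $\mathbf v$. In the next block, use a controller within $\delta$ of optimal for the direction opposite to $\mathbf d_j$. A finite net of directions suffices, so one block length serves for all of them. Then $|\mathbf d_{j+1}|^2\le|\mathbf d_j|^2+2\delta|\mathbf d_j|+4$, and induction gives $|\mathbf d_j|/j\le\delta+2/\sqrt j$.

### C. Improvement over linear feedback

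For the rest of this section, the system is nonideal and $\theta\notin\{0,\pi/2,\pi\}$. An explicit lower bound follows by adapting the direction locking of Ref. [4], in which every pulse points the state along $\mathbf n$.

Write $\beta_\theta$ and $a_\theta$ for the coefficients at $z=\sqrt P\cos\theta$. The drift at the endpoints is

$$
\beta_\theta(0)=1,\qquad\beta_\theta(1)=-\epsilon\sin^2\theta-\gamma(1+\cos\theta)^2<0.
$$

With $R=\sqrt P$ and $k=\tan^2\theta$, the probability density solving $(a_\theta\mu)'=\beta_\theta\mu$ is

$$
\mu\,dP\propto\frac{R^k}{(1-R^2)^{2+k/2}}\left(\frac{1-R}{1+R}\right)^{\frac{\gamma}{2\cos\theta}}\exp\left[-\frac{k(\epsilon+\gamma)/2+\gamma+\gamma R/\cos\theta}{1-R^2}\right]dR.\tag{12}
$$

At $R=1$ the numerator in the exponent equals $-\beta_\theta(1)/(2\cos^2\theta)>0$. Hence $\mu$ is normalizable, and $a_\theta\mu$ vanishes at both endpoints.

For any continuous function $\psi(P)$, define

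$$
q_\psi(P)=\frac1{a_\theta\mu}\int_0^P(\mathbb E_\mu\psi-\psi)\,\mu\,dP',\qquad\text{so that}\qquad\beta_\theta q_\psi+a_\theta q_\psi'=\mathbb E_\mu\psi-\psi.\tag{13}
$$

By l'Hôpital's rule, $q_\psi$ tends to $(\mathbb E_\mu\psi-\psi)/\beta_\theta$ at each endpoint, so $a_\theta q_\psi'\to0$ there. Since $a\le a_\theta/\cos^2\theta$, making $q_\psi$ constant near the endpoints changes $G_{q_\psi}$ by a uniformly small amount. We may therefore use $q_\psi$ in Sec. III A.

For $\psi=\sqrt P$, the function $G_{q_\psi}$ equals the constant $R_{\rm lock}\equiv\mathbb E_\mu R$ along the target direction. Locking thus delivers $\bar{\mathbf r}\to R_{\rm lock}\mathbf n$ as $h\to0$.

To compare this radius with Eq. (2), note that

$$
\frac d{dP}\left(\frac{a_\theta\mu}{R}\right)=\frac{\sin^2\theta-D(R\mathbf n)}{R}\,\mu,
$$

and that $a_\theta\mu/R$ vanishes at both endpoints. Integration gives

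$$
2(\Gamma\sin^2\theta+\gamma\cos^2\theta)R_{\rm lock}+2\gamma\cos\theta=\sin^2\theta\;\mathbb E_\mu\frac1R>\frac{\sin^2\theta}{R_{\rm lock}},\tag{14}
$$

by the strict form of Jensen's inequality. Comparison with Eq. (2) shows that $R_{\rm lock}>R_{\rm lin}$.

The gain can be large. For $\gamma=0$, substituting $w=R^2/(1-R^2)$ in Eq. (12) gives

$$
\frac1{R_{\rm lock}}=\frac{\int_0^\infty\sqrt{1+1/w}\;w^{k/2}e^{-k\epsilon w/2}\,dw}{\int_0^\infty w^{k/2}e^{-k\epsilon w/2}\,dw}\le\zeta e^\zeta[K_0(\zeta)+K_1(\zeta)],\qquad\zeta=\frac{k\epsilon}4.\tag{15}
$$

The inequality holds because removing the increasing weight $w^{k/2}$ raises the mean of a decreasing function. The modified Bessel functions then follow from the substitution $w=(\cosh s-1)/2$.

It follows that $R_{\rm lock}\to1$ near either pole at any efficiency, while $R_{\rm lin}$ remains $\sqrt{P_0}$. For the values $\eta=0.41$, $\tau_m/T_2=0.005$, and $\theta=\pi/10$ considered in Ref. [3], Eq. (15) gives $R_{\rm lock}>0.85$, compared with $R_{\rm lin}\approx0.64$.

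### D. Improvement over direction locking

Locking maximizes the instantaneous fidelity, but not its long-time average. Take $q=q_{\sqrt P}$, for which $H\ge R_{\rm lock}$ everywhere and $q(1)=(R_{\rm lock}-1)/\beta_\theta(1)>0$. For a pure state at polar angle $\phi$ in the plane of the target,

$$
G_q=\cos(\phi-\theta)-q(1)\left[\epsilon\sin^2\phi+\gamma(1+\cos\phi)^2\right].
$$

The derivative at $\phi=\theta$ is $-2q(1)\sin\theta\,[\epsilon\cos\theta-\gamma(1+\cos\theta)]$. When it is nonzero, a small tilt raises $G_q$. By continuity, $H\ge R_{\rm lock}+\delta$ on some interval next to $P=1$, for some $\delta>0$.

Choose a nonzero continuous $\psi\ge0$ supported in that interval, and add $\nu q_\psi$ to $q$ with $\nu>0$ small. Inside the interval, $H\ge R_{\rm lock}+\delta-O(\nu)$. Outside it, Eq. (13) gives $H\ge R_{\rm lock}+\nu\,\mathbb E_\mu\psi$. Equation (9) therefore yields

$$
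\Lambda(\theta,0)>R_{\rm lock}>R_{\rm lin}\qquad\text{whenever}\quad\epsilon\cos\theta\ne\gamma(1+\cos\theta).\tag{16}
$$

The condition excludes at most one further angle, and none when $\gamma=0$. In that case, a nearly pure state should lean toward the nearest pole. The tilt costs fidelity at second order, but slows the loss of purity at first order.

## IV. Stabilization with Feedback Delay

We now let the controller see only the part of the record that is older than $T$. *How much of the resulting loss is unavoidable?*

We first bound all controllers at once, and then test the bound against explicit protocols for short and long delays.

### A. Limit on stabilized states

Consider the forecast $\mathbf m(s|t)=\mathbb E[\mathbf r_s|\mathcal F_t]$ for $t\le s\le t+T$. All rotations in this interval are already fixed by $\mathcal F_t$, and $\mathbf f$ is affine. Taking the conditional expectation of Eq. (3) therefore gives $\partial_s|\mathbf m|^2=-D(\mathbf m)$, so

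$$
|\mathbf m(t+T|t)|^2+\int_t^{t+T}D(\mathbf m(s|t))\,ds=P_t.\tag{17}
$$

We average over records and over $t$. Both $|\cdot|^2$ and $D$ are convex, and $\mathbb E\,\mathbf m(s|t)=\mathbb E\,\mathbf r_s$. Jensen's inequality gives

$$
|\bar{\mathbf r}|^2+TD(\bar{\mathbf r})\le\langle P\rangle.\tag{18}
$$

Next, Eq. (7) with $q=1$ implies $\langle z^2+D\rangle\le1$. The function $D-x^2-y^2$ is convex because $2\Gamma\ge1$, so

$$
\langle P\rangle\le1-\langle D-x^2-y^2\rangle\le1-D(\bar{\mathbf r})+\bar x^2+\bar y^2.\tag{19}
$$

Combining Eqs. (18) and (19) gives our second main result. Every controller, at every delay, satisfies

$$
\boxed{\;\bar z^2+(1+T)\left[2\Gamma(\bar x^2+\bar y^2)+2\gamma\bar z(1+\bar z)\right]\le1.\;}\tag{20}
$$

For $\gamma=0$, maximizing $\mathbf n\cdot\bar{\mathbf r}$ over this ellipsoid yields

$$
\Lambda(\theta,T)\le\sqrt{\cos^2\theta+\frac{P_0\sin^2\theta}{1+T}}.\tag{21}
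$$

For any $\gamma$, a stabilized state on the equator has radius at most $\sqrt{P_0/(1+T)}$. At $T=0$ this equals $R_{\rm lin}$. Together with Eq. (14), this shows that for a nonideal system the equator is the only angle in $(0,\pi)$ at which linear feedback attains the optimal radius.

Slowing the measurement reduces $T$, as recommended in Ref. [3], but it also increases $\Gamma$. Restoring units and applying the Cauchy–Schwarz inequality to $2\Gamma(1+T)$ gives an equatorial limit that holds for every $\tau_m$:

$$
R\le\left[\frac1{\sqrt\eta}+\sqrt{T_d\left(\frac2{T_2}+\frac1{T_1}\right)}\,\right]^{-1}.\tag{22}
$$

### B. Short delay in an ideal system

For an ideal system, $P=1$ and $D=x^2+y^2$. We use a predictor, in the spirit of Ref. [15], whose pulses point the forecast along $\mathbf n$.

For $t_j\le t<t_{j+1}$, let $\mathbf m_t=\mathbb E[\mathbf r_t|\mathcal F_{t_j-T}]$. This vector lies within $O(h)$ of $|\mathbf m_t|\mathbf n$. No new pulse occurs between $t_j$ and $t$, so Eq. (17) applies to it over an interval of length at most $T+h$. We omit errors that vanish as $h\to0$.

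Since $D(\mathbf m)\le|\mathbf m|^2$, we have $|\mathbf m_t|\ge e^{-T/2}$. Now set $u=1-\langle|\mathbf m|^2\rangle=\langle|\mathbf r-\mathbf m|^2\rangle$. Equation (17) and Jensen's inequality give $u\le T\langle x^2+y^2\rangle$. Splitting $\mathbf r$ into its forecast and the forecast error gives $\langle x^2+y^2\rangle\le(1-u)\sin^2\theta+u$. For $T<1$, these inequalities imply

$$
u\le\frac{T\sin^2\theta}{1-T\cos^2\theta}.
$$

Using $\mathbf n\cdot\bar{\mathbf r}=\langle|\mathbf m|\rangle$ and $1-|\mathbf m|=(1-|\mathbf m|^2)/(1+|\mathbf m|)$, we obtain

$$
\Lambda(\theta,T)\ge\max\left\{e^{-T/2},\;1-\frac{T\sin^2\theta}{(1-T\cos^2\theta)(1+e^{-T/2})}\right\}.\tag{23}
$$

Equations (21) and (23) agree to first order, so at every angle

$$
\Lambda(\theta,T)=1-\frac T2\sin^2\theta+O(T^2).\tag{24}
$$

The bounds remain close at practical delays. At the equator with $T_d=0.2\tau_m$, they give $0.904<\Lambda<0.913$.

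At the equator, Eq. (24) matches the perturbative result of Combes and Wiseman for linear feedback with unadjusted gain [13]. That work also suggested, from an approximate master equation, that retuning the gain removes the first-order loss. Equation (21) rules this out for any controller.

### C. Long delay

Let $\gamma=0$, with arbitrary $\epsilon$, and take the target on the equator. Apply a constant Rabi drive $\Omega$ about the $x$ axis, and call the resulting open-loop trajectory $\mathbf r^0$. A $\pi$ pulse about $x$ commutes with this evolution, apart from reversing the sign of the later record. The controller can therefore reconstruct the open-loop record and choose the sign $S$ in $(y,z)=S(y^0,z^0)$.

Let $S_j$ be the sign of the open-loop readout integrated over $[(j-1)L,jL]$. Use $S=S_j$ during the interval $[jL+T,(j+1)L+T)$, and choose $\Omega^2=\Gamma/(2T)$ and $L=T^{1/4}$.

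Without the drive, the integrated readout for each energy eigenstate is Gaussian with mean $\pm L$ and variance $L$. Hence $\mathbb E[S_jz^0_{jL}]=\operatorname{erf}\sqrt{L/2}$ for any state at the start of the window. The drive changes the outcome probabilities in the window by $O(\Omega L)$, so $\mathbb E[S_jz^0_{jL}]\to1$ uniformly in $j$ as $T\to\infty$.

After time $jL$, the vector $\mathbb E[S_j(y^0,z^0)]$ obeys the averaged equations

$$
\dot y=-\Gamma y+\Omega z,\qquad\dot z=-\Omega y.
$$

The slow mode has decay rate $\Omega^2/\Gamma+O(\Omega^4)$ and eigenvector $(\Omega/\Gamma+O(\Omega^3),1)$. The fast mode has decay rate $\Gamma+O(\Omega^2)$ and eigenvector $(1,O(\Omega))$. Thus $\bar y=[1+o(1)](\Omega/\Gamma)e^{-1/2}$. With Eq. (21), this gives

$$
[1-o(1)]\sqrt{\frac{P_0}{eT}}\le\Lambda(\pi/2,T)\le\sqrt{\frac{P_0}{1+T}}.\tag{25}
$$

The optimal coherence therefore decays only as $T^{-1/2}$, and the ceiling is asymptotically correct within a factor $\sqrt e$.

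## V. Conclusions

We have determined the limits of stabilizing a dispersively monitored qubit by causal feedback. Without delay, Eq. (10) gives the optimal fidelity and Eq. (11) gives the full region of stabilizable states, including inefficiency, dephasing, and energy decay. Equation (16) shows that the optimum generically exceeds both the linear feedback of Ref. [3] and Bayesian direction locking. With delay, Eq. (20) constrains every controller, and Eqs. (24) and (25) show how closely it can be approached in two limits.

Our controllers assume fast pulses and real-time state estimation with known parameters, so they are more demanding than a linear loop. The upper bounds require no such assumptions. The exact optimum at a general nonzero delay, and the optimum under a bound on the drive strength, remain open.

## Appendix

Here we prove that $\lambda_-=\sup_q\min_PH$ equals $\lambda_+=\inf_q\max_PH$. Equation (9) and the choice $q=0$ give $\lambda_-\le\lambda_+\le1$.

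The value of the bracket in Eq. (8) at $z=0$ is

$$
g(P,q)=\sqrt P\sin\theta+(1-P/P_0)\,q,
$$

so $H\ge g$. Consider a compact set of $(P,q)$ with $0<P<1$. On such a set, $H\to+\infty$ uniformly as $p\to+\infty$. By Dini's theorem, $H$ decreases uniformly to $g$ as $p\to-\infty$.

**Preliminary bounds.** Take $q=\sqrt{P_0}\sin\theta/(1+\xi^2)$ with $\xi=\sqrt{P/P_0}$. Then

$$
g=\sqrt{P_0}\sin\theta\left[1+\frac{\xi(1-\xi)^2}{1+\xi^2}\right],
$$

so $\lambda_-\ge\sqrt{P_0}\sin\theta$.

Next, $\beta\ge(1-P)^2$ at $z=-\sqrt P$, and also at $z=\sqrt P$ if $\gamma=0$. Taking $q$ to be an arbitrarily large constant gives $\lambda_-\ge\lambda_p$, where $\lambda_p=-\cos\theta$ for $\gamma>0$ and $\lambda_p=|\cos\theta|$ for $\gamma=0$.

In an ideal system, $\beta=(1-P)(1-z^2)\ge(1-P)^2$ for all $z$, and the same choice gives $\lambda_-=1$. We may therefore assume that $P_0<1$.

Fix $\delta>0$ and $\lambda$ with $\max(\sqrt{P_0}\sin\theta,\lambda_p)<\lambda\le1$. We construct a continuous, piecewise continuously differentiable $q$ such that either

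$$
H\ge\lambda-\delta\ \text{ on }[0,1]\qquad\text{or}\qquad H\le\lambda+3\delta\ \text{ on }[0,1].\tag{A1}
$$

This suffices. If $\lambda_-<\lambda_+$, then both alternatives would fail for $\lambda$ strictly between them and $\delta$ small.

**Endpoints.** At $P=0$ we have $H=q$. At $P=1$ we have $a=0$ and $\beta=-\epsilon(1-z^2)-\gamma(1+z)^2$. Thus $H(1,q,0)$ varies continuously from $1$ toward $\lambda_p$ as $q$ runs from $0$ to $\infty$. Choose $q_1\ge0$ with $H(1,q_1,0)=\lambda$. Then choose $\alpha>0$ such that $\alpha<P_0<1-\alpha$ and

$$
|H(P,\lambda,0)-\lambda|\le\delta\ \text{ on }[0,\alpha],\qquad|H(P,q_1,0)-\lambda|\le\delta\ \text{ on }[1-\alpha,1].
$$

**Integration.** Set $q=\lambda$ on $[0,\alpha]$, and continue by solving

$$
H(P,q,q')+\kappa q'=\lambda\tag{A2}
$$

with a small $\kappa>0$. The left side is Lipschitz in $q$ and increases in $q'$ with slope at least $\kappa$, so there is a unique solution. Initially $q>0$ and $g\le\lambda+\delta$. Stop when $q$ reaches $0$, when $g$ reaches $\lambda+2\delta$, or when $P$ reaches $1-\alpha$.

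Inserting $z=\sqrt P$ in Eq. (8) shows that $q'\le C(1+q)$, with $C$ independent of $\kappa$. Hence $0\le q\le M$ up to the stopping point, with $M$ independent of $\kappa$. For small $\kappa$, it follows that $H=\lambda-\kappa q'\ge\lambda-\delta$.

If $q'\ge-\delta/\kappa$, then $H\le\lambda+\delta$. Otherwise $H\le H(P,q,-\delta/\kappa)\le g+\delta\le\lambda+3\delta$ for small $\kappa$. Both inequalities in Eq. (A1) therefore hold up to the stopping point $P_*$. It remains to extend one of them to $P=1$.

**Case 1: $q(P_*)=0$.** Here $q'(P_*)\le0$, so Eq. (A2) gives $\lambda\le H(P_*,0,0)=\sqrt{P_*}$. Continuing with $q=0$ gives $H=\sqrt P\ge\lambda$, and the first alternative holds.

**Case 2: $g=\lambda+2\delta$ at $P_*$.** Since $H\ge g$, Eq. (A2) gives $q'(P_*)\le-2\delta/\kappa$.

Suppose that $P_*\le P_0$. Because $\lambda>\sqrt{P_0}\sin\theta$, we would have $1-P_*/P_0\ge2\delta/M$. Along the solution, this would give $dg/dP\le C'-4\delta^2/(M\kappa)$ at $P_*$, with $C'$ independent of $\kappa$. For small $\kappa$ this is negative, which is impossible at a first crossing from below.

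Thus $P_*>P_0$, and so $\sqrt{P_*}\ge g=\lambda+2\delta$. Lower $q$ linearly to zero over a short interval, and keep it at zero afterward. Lowering $q$ raises $g$ when $P>P_0$, so $H\ge g\ge\lambda$ on a sufficiently short interval. Beyond it, $H=\sqrt P\ge\lambda$. The first alternative holds.

**Case 3: $P_*=1-\alpha$.** Join $q(P_*)$ to $q_1$ linearly over a short interval, and keep $q=q_1$ afterward. If $q(P_*)=q_1$, both alternatives hold.

If $q(P_*)<q_1$, a sufficiently steep rise has $H\ge\lambda$, and the first alternative holds.

If $q(P_*)>q_1$, then, since $P>P_0$, a sufficiently steep descent has

$$
H\le g(P,q)+\delta\le g(P,q_1)+\delta\le H(P,q_1,0)+\delta\le\lambda+2\delta,
$$

and the second alternative holds. This proves Eq. (A1), and with it Eq. (10).
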